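\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Holomorphic area minimizers in a generic K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}
By the Wirtinger inequality, a compact complex curve in a K\"ahler surface has least area in its homology class. A Ricci flat metric $g$ on a K3 surface $X$ is K\"ahler for a two-sphere of complex structures, its hyperk\"ahler line, and so it has an unusually large supply of such minimizers. If $\gamma\in H_2(X;\Z)$ satisfies $\gamma\cdot\gamma\ge-2$, then every area minimizer of $\gamma$ is holomorphic for one of these structures, and every class is a sum of classes of this kind. Call a cycle {\it piecewise holomorphic} if each of its components is holomorphic for some complex structure compatible with the metric, the structure being allowed to vary with the component. In a flat four-torus all area minimizers are piecewise holomorphic, by a theorem of Micallef [M]. The problem is to decide how much of this survives in a K3 surface.

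Micallef and Wolfson proved partial positive results in [MW1]. In [MW2] they found, for certain metrics close to an orbifold, a class of square $-4$ with no piecewise holomorphic minimizer. Sen [Se] had met this phenomenon in string theory, where it is now called recombination [DLMS], [LSVY]. A related question of Yau [Y, Problem 64] asks for the stable minimal two-spheres. Foscolo [F] constructed non-holomorphic ones for metrics close to a collapse; see also [Z] and [FT]. These examples lie near the boundary of the moduli space, where the metric is known approximately, and each concerns a few special classes. They do not tell us whether holomorphicity is the rule or the exception. Indeed, [LSVY] raises the possibility that curves recombine only in small homology classes.

In this paper we decide the matter for almost every metric. Our main result, Theorem \ref{main}, is that {\it for $g$ outside a set of measure zero in the moduli space, the holomorphic components of any area minimizer are either all holomorphic for the same complex structure, or else pairwise disjoint smooth rational curves.} It follows (Corollary \ref{density}) that {\it the classes of negative square that have a piecewise holomorphic minimizer have density zero.} Thus, apart from a set of classes of density zero, the minimizers of $\gamma$ are piecewise holomorphic exactly when $\gamma\cdot\gamma\ge0$.

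In Section 5 we show that the failure is of the same order as the area itself. For almost every metric and almost every direction of negative square, the large classes near that direction contain two-spheres that beat every piecewise holomorphic cycle by a definite factor (Theorem \ref{stable}). In particular, minimizing among two-spheres produces a non-holomorphic stable minimal sphere for all homotopy classes of negative square outside a set of density zero.

As in [MW2], area is saved by replacing a crossing with a neck, following Morgan [Mo] and Lawlor [L]. This requires information about the angle of the crossing in a metric for which there is no usable formula. We obtain it without degenerating the metric. On one explicit K3 surface we show, using three involutions, that the normal to a rational curve changes with the K\"ahler class at every point of the curve. The density of periods carries this fact over to every pair of curves, and analytic continuation carries it over to almost every metric.

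\bigskip
\section{\bf Preliminaries}
Here we fix notation and prove two lemmas of a standard kind. Facts about K3 surfaces that are used without comment can be found in [BPV] and [H].

Identify $L=H_2(X;\Z)$ with $H^2(X;\Z)$, put $V=L\otimes\R$, and write $x^2$ for $x\cdot x$. The intersection form is even and unimodular, of signature $(3,19)$. A {\it root} is a class $\alpha\in L$ with $\alpha^2=-2$. The group $O(L)$ permutes the roots transitively.

Hyperk\"ahler metrics are normalized to have volume $\frac12$. The {\it period} of $g$ is the positive three-plane $P\subset V$ of self-dual classes. The K\"ahler classes $\omega_J$ of the complex structures $J$ on the hyperk\"ahler line form the unit sphere of $P$. Write $x=x_++x_-$ according to $V=P\oplus P^\perp$, and set $|x_\pm|^2=\pm x_\pm^2$ and $|x|^2=|x_+|^2+|x_-|^2$.

A {\it curve} will mean a reduced irreducible compact $J$-holomorphic curve $C$, for some $J$ on the hyperk\"ahler line, oriented by $J$. It satisfies
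$$[C]_+=\area(C)\,\omega_J,\qquad [C]^2\ge-2,$$
and $[C]^2=-2$ exactly when $C$ is smooth and rational. Conversely, if $\alpha\in L\setminus\{0\}$ and $\alpha^2\ge-2$, then $\alpha_+\neq0$. Let $J_\alpha$ be the complex structure with K\"ahler class $\alpha_+/|\alpha_+|$. By Riemann--Roch, $\alpha$ is the class of an effective divisor for $J_\alpha$, and every such divisor has area $|\alpha_+|$.

Let $A(\gamma)$ be the least mass of an integral cycle in the class $\gamma$. A cycle attaining it is an {\it area minimizer}. It is a finite sum, with positive integer multiplicities, of connected branched minimal surfaces, which we call its components [C], [DSS]. Let $A_0(\gamma)$ be the infimum of the areas of Lipschitz maps $S^2\to X$ representing $\gamma\in L=\pi_2(X)$. Both functions are even and subadditive, and for positive constants $c_1,c_2$ depending on $g$,
\begin{equation}\label{comparable}
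c_1|\gamma|\le A(\gamma)\le A_0(\gamma)\le c_2|\gamma| .
\end{equation}

Let $\cG$ be the connected $57$-dimensional manifold of positive three-planes in $V$, and let $\cM\subset\cG$ be the open set of those orthogonal to no root. The Torelli theorem, the surjectivity of the refined period map and Yau's theorem give the following [B, 12.K].

\begin{thm}\label{torelli}
Every $P\in\cM$ is the period of a marked hyperk\"ahler K3 surface. Two such surfaces with the same period are isometric, by a map that matches the markings up to sign.
\end{thm}

A change of sign reverses all curves simultaneously and affects nothing below. ``Almost every metric'' refers to Lebesgue measure on $\cM$.

Call $P$ {\it general} if $\alpha_+,\beta_+$ are linearly independent whenever $\alpha,\beta\in L$ are. The condition $P\perp x$ has codimension three, and the lines in the span of $\alpha$ and $\beta$ depend on one parameter. So the non-general planes lie in a countable union of smooth images of $55$-dimensional manifolds. In particular they form a null set, and {\it every open subset of $\cG$ that contains all general planes is connected.}

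Let $\alpha$ be a root or a primitive isotropic class. Say that $\alpha$ {\it splits} at $P$ if $\alpha=\eta_1+\dots+\eta_l$, where $l\ge2$, $\eta_j\in L\setminus\{0\}$, $\eta_j^2\ge-2$ and $J_{\eta_j}=J_\alpha$. This does not happen at a general $P$. Over a compact subset of $\cM$ only finitely many such decompositions can occur, so the set where $\alpha$ splits is closed in $\cM$. Where $\alpha$ does not split, all its effective divisors are reduced and irreducible. If $\alpha$ is a root there is then exactly one, a smooth rational curve $S_\alpha$. If $\alpha$ is isotropic they are the fibers of an elliptic fibration with finitely many critical points.

\begin{lem}\label{analytic}
Every $P_0\in\cM$ has a neighborhood $U$ on which there are hyperk\"ahler metrics $g_P$ of period $P$ such that $g_P$, and a basis of its parallel self-dual forms, are real analytic on $U\times X$. Let $\alpha$ be a root or a primitive isotropic class that does not split at $P_0$. Then, after shrinking $U$, the $J_\alpha$-holomorphic line bundle of class $\alpha$ has a basis of holomorphic sections that is real analytic on $U\times X$.
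\end{lem}

\begin{proof}
We use the following principle. Let $F(t,x,u,\nabla u,\nabla^2u)=0$ be a strongly elliptic system on $X$, analytic in all its arguments. Let $u_t$ be a family of solutions that is analytic in $t$ as a map into $C^{2,1/2}$. The implicit function theorem provides such a family when the linearization is invertible. Spectral projection provides one for a linear self-adjoint system whose kernel has constant dimension. The family extends holomorphically to complex $t$, and is then annihilated by the Laplacian in $(\re t,\im t)$. Adding this Laplacian to $F$ gives an analytic elliptic system in all the variables. By Morrey's theorem [My], $u$ is analytic in $(t,x)$ jointly.

Extend a hyperk\"ahler triple of classes at $P_0$ to an orthonormal frame $(\omega,\omega',\omega'')$ of $P$ that is analytic in $P$. By the local Torelli theorem, $\omega'+i\omega''$ determines a member $J_P$ of the Kuranishi family, which we trivialize real analytically. Let $\eta$ be the $g_{P_0}$-harmonic form of class $\omega$. Its $(0,2)$-part for $J_P$ is $\bar\partial$-exact. Using the $J_P$-invariant part of $g_{P_0}$ as Hermitian metric, solve $\Delta_{\bar\partial}b=\bar\partial^*\eta^{0,2}$. The operator is invertible because $H^{0,1}=0$, and $\eta-d(b+\bar b)$ is a K\"ahler form for $P$ near $P_0$. Now solve the Monge--Amp\`ere equation for a potential of mean zero. The principle applies to both steps, and this proves the first assertion.

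Next take a Hermitian line bundle of class $\alpha$, with a connection whose curvature is $g_{P_0}$-harmonic. Correct the connection by a one-form so that the curvature becomes $g_P$-harmonic. This inverts the Laplacian on one-forms, as $b_1(X)=0$. The curvature now has type $(1,1)$ for $J_\alpha$. The holomorphic sections form the kernel of $\bar\partial^*\bar\partial$, which has constant dimension $1$ or $2$. The principle applies again.
\end{proof}

An oriented two-plane in $T_xX$ is a unit simple bivector, and is determined by its self-dual and anti-self-dual parts. The $J$-complex lines are the planes with one fixed self-dual part. Let $C$ and $C'$ be effective divisors for complex structures $J\ne J'$. A {\it crossing} is a common point $x$ at which both are smooth and reduced. Call it {\it balanced} if $T_xC$ and $T_xC'$ have the same anti-self-dual part. We note three facts.
\begin{enumerate}
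\item[(a)] A balanced crossing is transverse and has sign $-1$, since the two planes are distinct complex lines for a complex structure of the opposite orientation.
\item[(b)] Given $T_xC'$, exactly one $J$-complex line is balanced with it.
\item[(c)] If $J'=-J$, a crossing is balanced if and only if it is orthogonal.
\end{enumerate}
The next lemma is a form of Morgan's criterion [Mo]. We give the proof because we need the competitor to be an annulus.

\begin{lem}\label{neck}
If $C$ and $C'$ have an unbalanced crossing, then
$$A([C]+[C'])<\area(C)+\area(C').$$
If $C$ and $C'$ are smooth rational curves, the same holds for $A_0$.
\end{lem}

\begin{proof}
Parametrize the oriented tangent planes isometrically by $z\mapsto\re(Zz)$ and $w\mapsto\re(Z'w)$, where $Z,Z'\in\C^4$ are null for the complex bilinear extension $\langle\ ,\ \rangle$ of the metric. If $\langle Z,Z'\rangle=0$, then $Z$ and $Z'$ lie in the $i$-eigenspace of an orthogonal complex structure. The planes then have equal self-dual parts or equal anti-self-dual parts. Both are excluded, so $\langle Z,Z'\rangle\neq0$.

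For $\epsilon\in\C$ with $0<|\epsilon|<1$, put $q(z)=(z-|\epsilon|^2/\bar z)/(1-|\epsilon|^2)$. On the annulus $\{zw=\epsilon,\ |z|\le1,\ |w|\le1\}$ the map
$$u=\re\bigl(Zq(z)+Z'q(w)\bigr)$$
is harmonic, and has the same oriented boundary as the two unit discs. Integration by parts gives
$$\area(u)\le\frac12\int|\nabla u|^2
=2\pi\,\frac{1+|\epsilon|^2-\re\bigl(\epsilon\langle Z,Z'\rangle\bigr)}{1-|\epsilon|^2}.$$
This is less than $2\pi$ for a suitable small $\epsilon$. Remove discs of radius $r$ about the crossing from $C$ and $C'$, and insert $ru$ in normal coordinates. The error from joining the boundaries and from the variation of the metric is $o(r^2)$, so the area decreases for small $r$. The homology class is unchanged, and two spheres joined by an annulus form a sphere.
\end{proof}

\bigskip
\section{\bf The Results}
Let $C$ be a smooth rational curve in a complex K3 surface $Y$. Say that K\"ahler classes $\kappa_1,\kappa_2,\kappa_3$ on $Y$ {\it separate normals} along $C$ if there is no point $x\in C$ at which the orthogonal complements of $T_xC$, for the three Ricci flat metrics, all coincide.

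\begin{lem}\label{example}
There is a complex K3 surface $Y_0$ with a smooth rational curve $\Delta$ and three K\"ahler classes that separate normals along $\Delta$.
\end{lem}

\begin{proof}
Let $\Delta$ be the small diagonal in $\CP^1\times\CP^1\times\CP^1$, and let $Y_0$ be a general surface of degree $(2,2,2)$ containing it. The sheaf $\mathcal I_\Delta(2,2,2)$ is globally generated, so $Y_0$ is smooth away from $\Delta$ by Bertini's theorem. It is smooth along $\Delta$ because a general section of a globally generated bundle of rank two on a curve has no zero. Thus $Y_0$ is a K3 surface.

Each projection $\pi_i\colon Y_0\to\CP^1$ is an elliptic fibration with section $\Delta$. Inversion in the fibers, with $\Delta$ as origin, is a birational involution $\iota_i$ of $Y_0$, and hence an automorphism. Choose a K\"ahler class $\kappa$ and let $\kappa_i=\kappa+\iota_i^*\kappa$. By uniqueness, $\iota_i$ is an isometry of the Ricci flat metric in the class $\kappa_i$.

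At $x\in\Delta$ the derivative of $\iota_i$ fixes $T_x\Delta$ and preserves the complementary line $\ker d\pi_i$. It is not the identity, so it acts on that line by $-1$. Therefore the normal to $\Delta$ at $x$, for the class $\kappa_i$, is $\ker d\pi_i$. These three lines cannot all coincide, because $(\pi_1,\pi_2,\pi_3)$ is an embedding.
\end{proof}

\begin{lem}\label{transfer}
Let $\alpha$ be a root and let $\beta\in L$ be linearly independent of $\alpha$. There is a marked complex K3 surface $Y$ such that:
\begin{enumerate}
\item the Picard lattice of $Y$ is $M=L\cap(\Q\alpha+\Q\beta)$;
\item $\alpha$ is the class of a smooth rational curve $C$;
\item there are K\"ahler classes $\kappa_1,\kappa_2,\kappa_3$ that separate normals along $C$ and satisfy $\kappa_i\cdot\beta<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Mark $Y_0$ so that $[\Delta]=\alpha$, and let $\kappa_i$ be the classes of Lemma \ref{example}. Put $\Lambda=L\cap\alpha^\perp$, and write $\beta=c\alpha-v$ with $0\ne v\in\Lambda\otimes\Q$. The space $H^{1,1}(Y_0;\R)\cap\alpha^\perp$ has signature $(1,18)$. Choose an isotropic vector $e$ in it with $\kappa_i\cdot e>0$ for all $i$.

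We first find $\sigma_n\in O(L)$ fixing $\alpha$ such that $\sigma_nv\to\infty$ and the rays through $\sigma_nv$ converge to the ray through $e$. Since $\Lambda$ contains a hyperbolic plane, the ray through $e$ is a limit of rays through isotropic vectors $f\in\Lambda$ with $f\cdot v\neq0$. The form on $\Lambda\cap f^\perp$ is indefinite, so this lattice contains a vector $\lambda$ with $\lambda^2(f\cdot v)<0$. The Eichler transformations
$$x\longmapsto x+m(x\cdot f)\lambda-m(x\cdot\lambda)f-\tfrac12m^2\lambda^2(x\cdot f)f,\qquad m\in\Z,$$
belong to $O(L)$ and fix $\alpha$. As $m\to\infty$ they send $v$ to infinity in the direction of $f$. A diagonal sequence gives $\sigma_n$.

Let $\Pi_0$ be the positive two-plane spanned by the real and imaginary parts of the holomorphic two-form of $Y_0$. It is orthogonal to $\alpha$ and $e$. The subspaces $(\sigma_nM)^\perp=\{\alpha,\sigma_nv\}^\perp$ of $V$ converge to $\{\alpha,e\}^\perp$. So there are positive two-planes $\Pi_n\subset(\sigma_nM)^\perp$ converging to $\Pi_0$. Choosing them generically, we may assume $L\cap\Pi_n^\perp=\sigma_nM$.

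By the local Torelli theorem, $\Pi_n$ is the period of a small deformation $Y_n$ of $Y_0$. As $\alpha$ remains of type $(1,1)$, the curve $\Delta$ deforms to smooth rational curves $C_n\subset Y_n$ that converge smoothly to $\Delta$. For large $n$ the $(1,1)$-parts $\kappa_{i,n}$ of $\kappa_i$ are K\"ahler classes on $Y_n$, and their Ricci flat metrics converge to those of $\kappa_i$. Since $\Delta$ is compact, the classes $\kappa_{i,n}$ separate normals along $C_n$ for large $n$. Moreover
$$\kappa_{i,n}\cdot\sigma_n\beta=c\,\kappa_{i,n}\cdot\alpha-\kappa_{i,n}\cdot\sigma_nv\longrightarrow-\infty .$$
Take $Y=Y_n$, with its marking changed by $\sigma_n^{-1}$.
\end{proof}

By a {\it pair} we shall mean linearly independent classes $(\alpha,\beta)$, where $\alpha$ is a root and $\beta$ is a root or a primitive isotropic class. Call the pair {\it adjacent} if $\alpha\cdot\beta<0$ and no root has the form $a\alpha+b\beta$ with $a,b>0$.

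\begin{prop}\label{generic}
Let $(\alpha,\beta)$ be an adjacent pair. For almost every $P$, the curve $S_\alpha$ has an unbalanced crossing with some curve of class $\beta$.
\end{prop}

\begin{proof}
Put $k=-\alpha\cdot\beta$. Let $\cM'\subset\cM$ be the set where $J_\alpha\ne J_\beta$ and neither class splits. It is open and contains all general planes, so it is connected and of full measure.

Take $Y,C,\kappa_i$ from Lemma \ref{transfer}. Let $J$ be the complex structure of $Y$, and let $P_1,P_2,P_3$ be the periods of the three Ricci flat metrics. At each $P_i$ we have $J_\alpha=J$ and $J_\beta=-J$. We claim that $P_i\in\cM'$.

A vector $a\alpha+b\beta$ with $ab>0$ has negative square and, by adjacency, is not a root. Hence every $\eta\in M$ with $\eta^2\ge-2$ and $\kappa_i\cdot\eta>0$ lies in the closed cone spanned by $\alpha$ and $-\beta$. The classes $\alpha$ and $-\beta$ are primitive and span the edges of this cone. So neither is a sum of two or more such $\eta$, and the claim follows. Note that the curves of classes $\alpha$ and $\beta$ are the same at $P_1,P_2,P_3$, since they depend only on $J$.

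Suppose first that $\beta$ is a root. For $P\in\cM'$ let $N(P)$ be the number of balanced crossings of $S_\alpha$ and $S_\beta$. The balanced crossings form a closed set and are isolated by (a), so $N$ is finite. Fix $P_0\in\cM'$. By Lemma \ref{analytic} and transversality, the balanced crossings at $P_0$ continue to crossings $x_j(P)$ that are analytic on a connected neighborhood $U$ of $P_0$. A limit of balanced crossings is balanced. So, after shrinking $U$, every balanced crossing over $U$ is one of the $x_j(P)$.

The condition that $x_j(P)$ be balanced is an analytic equation on $U$. Let $d$ be the number of indices $j$ for which it holds identically. Then $N\ge d$ on $U$, with equality outside a proper analytic subset. Thus $d$ is the value that $N$ takes almost everywhere near $P_0$. It is therefore locally constant, and so constant on $\cM'$.

On $Y$ the two curves are, up to orientation, distinct $J$-holomorphic curves with intersection number $k$. They have at least one and at most $k$ common points. At any one of these they cannot be orthogonal for all three metrics. By (c), $N(P_i)<k$ for some $i$. Hence $d<k$, and $N<k$ almost everywhere. But if all crossings are balanced, then $N=k$ by (a).

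Suppose now that $\beta$ is isotropic. Locally on $\cM'$, let $s_0,s_1$ be the sections given by Lemma \ref{analytic}, and put $\theta=s_0\nabla s_1-s_1\nabla s_0$. This form vanishes at the critical points of the fibration, and elsewhere its kernel is the tangent plane of the fiber. For $x\in S_\alpha$ let $\ell_x$ be the $J_\beta$-complex line balanced with $T_xS_\alpha$. The function
$$\Phi(P)=\int_{S_\alpha}\bigl|\,\theta|_{\ell_x}\bigr|^2$$
is analytic. It is nonzero exactly when $S_\alpha$ has an unbalanced crossing with some fiber. Since $\cM'$ is connected, the set where there is no such crossing is either null or all of $\cM'$. On $Y$, choose a point of $C$ that is not critical for the fibration. The fiber through it is not orthogonal to $C$ for all three metrics, so the second possibility is excluded.
\end{proof}

Pairs that are not adjacent can be treated by arithmetic alone.

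\begin{lem}\label{nonadjacent}
Let $(\alpha,\beta)$ be a pair with $\alpha\cdot\beta<0$ that is not adjacent. Then $\beta$ is a root, and $A_0(\alpha+\beta)<|\alpha_+|+|\beta_+|$ at every general $P$.
\end{lem}

\begin{proof}
Put $k=-\alpha\cdot\beta$, and let $\rho=a\alpha+b\beta$ be a root with $a,b>0$. The numbers $a,b$ are rational. If $\beta^2=0$, then $a(a+kb)=1$, and $-\rho\cdot\alpha=a+1/a$ is an integer. This forces $a=1$ and $b=0$. So $\beta$ is a root, and $a^2+kab+b^2=1$.

If $k=1$, the span of $\alpha$ and $\beta$ is negative definite. The positive integers $-\rho\cdot\alpha=2a+b$ and $-\rho\cdot\beta=a+2b$ then both equal $1$, so $a=b=\frac13$, which violates the equation. Hence $k\ge2$.

In the span, the conic $x^2=-2$ is now a hyperbola or a pair of lines. The roots $\alpha,\beta$ lie on one branch, and any two points of that branch have product at most $-2$. Let $\alpha=\rho_0,\rho_1,\dots,\rho_n=\beta$ be all the roots on the arc from $\alpha$ to $\beta$, in order, so that $n\ge2$. For $0<j<n$ the isometry $x\mapsto-x-(x\cdot\rho_j)\rho_j$ fixes $\rho_j$, reverses the branch and permutes its roots. It therefore exchanges $\rho_{j-1}$ and $\rho_{j+1}$, that is,
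$$\rho_{j-1}+\rho_{j+1}=k_j\rho_j,\qquad k_j=-\rho_{j-1}\cdot\rho_j\ge2 .$$
Put $r_j=|(\rho_j)_+|=A_0(\rho_j)$. Since $P$ is general, $r_{j-1}+r_{j+1}>k_jr_j$. Summing over $0<j<n$ gives
$$\alpha+\beta=\rho_1+\rho_{n-1}+\sum(k_j-2)\rho_j,\qquad
r_0+r_n>r_1+r_{n-1}+\sum(k_j-2)r_j .$$
The lemma follows from the subadditivity of $A_0$.
\end{proof}

There are countably many pairs. Let $\cM^*\subset\cM$ be the set of general planes at which the conclusion of Proposition \ref{generic} holds for every adjacent pair. Its complement is null and, by the proof, also meager.

\begin{lem}\label{meet}
Let $P\in\cM^*$, and let $(\alpha,\beta)$ be a pair such that $S_\alpha$ meets a curve of class $\beta$. Then $A(\alpha+\beta)<|\alpha_+|+|\beta_+|$. If $\beta$ is a root, the same holds for $A_0$.
\end{lem}

\begin{proof}
If $S_\alpha$ has an unbalanced crossing with a curve of class $\beta$, apply Lemma \ref{neck}. Suppose it has none. Then the pair is not adjacent. Also, $S_\alpha$ meets a smooth curve of class $\beta$: in the isotropic case it is not contained in a fiber, because $J_\alpha\neq\pm J_\beta$. So $\alpha\cdot\beta<0$ by (a), and Lemma \ref{nonadjacent} applies.
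\end{proof}

We come to the main theorem.

\begin{thm}\label{main}
For almost every hyperk\"ahler metric on $X$, namely for every metric with period in $\cM^*$, the holomorphic components of any area minimizer are either
\begin{enumerate}
\item all holomorphic for the same complex structure, or
\item pairwise disjoint smooth rational curves.
\end{enumerate}
In particular, a piecewise holomorphic area minimizer in a class of negative square is a sum of multiples of at most $19$ disjoint smooth rational curves.
\end{thm}

\begin{proof}
Let $C$ and $C'$ be components of a minimizer that are holomorphic for $J\ne J'$. A part of a minimizer is a minimizer, so
\begin{equation}\label{additive}
A([C]+[C'])=\area(C)+\area(C').
\end{equation}
Linearly equivalent divisors have the same area. By Lemma \ref{neck}, every crossing of a divisor in $|C|$ with a divisor in $|C'|$ is therefore balanced. We show that $C$ and $C'$ are disjoint smooth rational curves.

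Suppose $J'=-J$. Since $P$ is general, $[C]=m\mu$ and $[C']=-m'\mu$ for some $\mu\in L$ with $\mu^2\ge-2$ and positive integers $m,m'$. The left side of (\ref{additive}) is then at most $|m-m'|\,|\mu_+|$, a contradiction. So $J'\neq\pm J$. In particular the two classes are linearly independent, and no tangent plane of $C'$ is $J$-invariant.

Suppose $[C]^2>0$. The linear system of an irreducible curve of positive square on a K3 surface has no base points [SD], and it defines a generically finite map $\varphi$ to projective space. The set where $\varphi$ is not an immersion is a proper $J$-analytic subset, so it omits some smooth point $x$ of $C'$. Every $J$-complex line at $x$ is tangent to a divisor in $|C|$ that is smooth at $x$. This contradicts (b). By symmetry, both squares belong to $\{-2,0\}$.

Suppose both squares are $0$. Then $C$ and $C'$ are fibers of elliptic fibrations. Outside a finite set, the tangent planes of the two fibrations have a common anti-self-dual part, which we normalize to a unit section $\sigma$ of $\Lambda^-$. Taking anti-self-dual parts identifies the bundle of $J$-complex lines with the sphere bundle of $\Lambda^-$. This identification is parallel. The complex structure $I$ that it induces on each sphere is a rotation by a right angle, and is independent of $J$ because the hyperk\"ahler line is connected. On a K\"ahler manifold, a holomorphic line field has complex linear covariant derivative. Applying this to both fibrations gives
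$$\nabla_{Jv}\sigma=I\,\nabla_v\sigma=\nabla_{J'v}\sigma$$
for every tangent vector $v$. As $J-J'$ is invertible, $\sigma$ is parallel. This is impossible, since the holonomy group $SU(2)$ fixes no nonzero vector of $\Lambda^-$.

So one of the two classes is a root, and the other is a root or the primitive class of an elliptic fiber. By Lemma \ref{meet} and (\ref{additive}), the rational curve meets no curve of the other class. Since elliptic fibers cover $X$, both classes are roots and the curves are disjoint.

If (1) fails, every holomorphic component has a companion with a different complex structure, and so is smooth and rational. At a general $P$, distinct smooth rational curves have different complex structures. Hence (2) holds. For the last assertion, note that in case (1) the classes of the components are proportional, so a class of negative square arises only from a multiple of a single smooth rational curve. Finally, at most $19$ roots can be mutually orthogonal.
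\end{proof}

\noindent{\bf Remark:} Case (2) occurs, with more than one curve, on open sets of metrics. Let $S_1,\dots,S_r$ be disjoint smooth rational curves for one complex structure, and fix $m_i>0$. Then $\sum m_iS_i$ is the only minimizer in its class. By compactness and the monotonicity formula, a minimizer for a nearby metric lies in disjoint tubular neighborhoods of the $S_i$. It is thus a sum of minimizers of the classes $m_i[S_i]$, and these are holomorphic.

\begin{cor}\label{density}
For every metric with period in $\cM^*$,
$$\lim_{R\to\infty}
\frac{\#\{\gamma:\ |\gamma|\le R,\ \gamma^2<0,\ \gamma\text{ has a piecewise holomorphic minimizer}\}}
{\#\{\gamma:\ |\gamma|\le R,\ \gamma^2<0\}}=0 .$$
\end{cor}

\begin{proof}
The denominator has order $R^{22}$. Let $\mathcal Z$ be the set of limits of $\gamma/|\gamma|$ along sequences $\gamma\to\infty$ of classes counted in the numerator. It is closed, so it suffices to show that it is a null subset of the unit sphere.

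By Theorem \ref{main}, each such class is $\gamma=\sum m_i\delta_i$, with at most $19$ mutually orthogonal roots $\delta_i$ and with $\sum m_i|(\delta_i)_+|=A(\gamma)\le c_2|\gamma|$. Then $\gamma\cdot\delta_i=-2m_i$ and $\gamma^2=-2\sum m_i^2$. Pass to a subsequence along which the number of roots is fixed, $\delta_1,\dots,\delta_r$ are constant, and the remaining $\delta_i$ tend to infinity. For the latter $|(\delta_i)_+|\to\infty$, so $m_i/|\gamma|\to0$. The limit $x$ of $\gamma/|\gamma|$ therefore satisfies
$$x^2=-\tfrac12\sum_{i=1}^r(x\cdot\delta_i)^2 .$$
Thus $\mathcal Z$ lies in a countable union of proper quadrics.
\end{proof}

\bigskip
\section{\bf The Motivating Idea}
Section 4 of [MW2] proposes starting from two rational curves that meet at an angle other than a right angle, reversing one, and inserting a neck. Having no way to measure such an angle in a Ricci flat metric, Micallef and Wolfson worked with an orbifold limit instead. Section 3 above carries out their first plan, for all pairs of curves at once.

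A count of dimensions suggests why this should dispose of nearly every class. It takes $22$ curves to span an open cone in $V$, and at most $19$ smooth rational curves can be disjoint. So some of the curves must cross. In a minimizer each crossing must be balanced, and this imposes two real equations on the period. The whole difficulty is to show that these equations are not identities. A symmetry can determine an angle exactly, but the angle it gives is a right angle, which is the case we need to exclude. However, different K\"ahler classes on one complex surface can have different symmetries, and Lemma \ref{example} shows that the right angles they impose can be incompatible.

The same example shows that balanced crossings do occur for special metrics, since $\Delta$ is orthogonal to every fiber of $\pi_i$ in the class $\kappa_i$. We do not know whether Corollary \ref{density} holds for every metric. Nor have we determined which disjoint unions of rational curves are minimizing; the example of [MW2] shows that some are not.

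\bigskip
\section{\bf Large Classes and Stable Spheres}
In this section we show that the saving of area grows linearly with the class, and that it can be achieved by two-spheres. We compare $A_0$ with a norm that bounds from below the piecewise calibrated volume of [DLMS]. Applying ergodic theory to periods is an idea familiar from the work of Verbitsky [V].

The set
$$\{\delta/|\delta_+|:\ \delta\text{ a root}\}\ \cup\ \{e\in V:\ |e_+|=|e_-|=1\}$$
is compact, because $|\delta_-|^2=|\delta_+|^2+2$. Its convex hull is the unit ball of a norm $h$ on $V$. This ball contains every $x$ with $|x_-|\le|x_+|=1$, so $h([C])\le\area(C)$ for every curve $C$. Hence {\it a piecewise holomorphic cycle in the class $\gamma$ has area at least $h(\gamma)$.} Every $x\in V$ has an {\it optimal decomposition}
\begin{equation}\label{optimal}
x=\sum_{i=1}^rc_i\delta_i+\sum_le_l,\qquad h(x)=\sum_{i=1}^rc_i|(\delta_i)_+|+\sum_l|(e_l)_+| .
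\end{equation}
Here $c_i>0$, the $\delta_i$ are distinct roots, the $e_l$ are nonzero real isotropic vectors, and the sums are finite and possibly empty.

Let $G$ be the identity component of $SO(V)$ and let $\Gamma=G\cap O(L)$, a lattice in $G$. We use two known theorems.
\begin{enumerate}
\item[(i)] A one-parameter subgroup of $G$ with noncompact closure acts ergodically on $\Gamma\backslash G$ [Mr]. In particular, almost all its forward orbits are dense.
\item[(ii)] Let $H\subset G$ be a connected closed subgroup generated by unipotent one-parameter subgroups. If $H$ lies in no proper algebraic subgroup of $SO(V)$ defined over $\Q$, then $H\Gamma$ is dense in $G$ [R], [Sh].
\end{enumerate}
Let $\cE$ be the set of nonzero isotropic vectors $e\in V$ such that the line $\R e$ has positive distance from the set of roots. It does not depend on the norm used, and hence does not depend on $P$.

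\begin{lem}\label{null}
$\cE$ is a null subset of the isotropic cone.
\end{lem}

\begin{proof}
Fix isotropic vectors $e,e'$ with $e\cdot e'=1$. Let $b_t\in G$ multiply $e$ by $\exp(t)$ and $e'$ by $\exp(-t)$, and fix $\{e,e'\}^\perp$. For a suitable Euclidean norm and $t\ge0$, the map $b_t$ does not increase the distance to $\R e$. Fix a root $\delta$ and $\epsilon>0$. The set
$$O=\{u\in G:\ \operatorname{dist}(u^{-1}\delta,\R e)<\epsilon\}$$
is open. It is nonempty because $(ne-e'/n)^2=-2$ and $G$ is transitive on vectors of square $-2$. If the forward orbit of $\Gamma u$ is dense, then $\sigma ub_t\in O$ for some $\sigma\in\Gamma$ and $t\ge0$. It follows that $u^{-1}\sigma^{-1}\delta$ is within $\epsilon$ of $\R e$. As $\epsilon$ is arbitrary, $ue\notin\cE$. Now apply (i) and the transitivity of $G$ on nonzero isotropic vectors.
\end{proof}

\begin{lem}\label{faces}
For almost every $P$, and almost every $x$ with $x^2<0$, every optimal decomposition of $x$ contains two roots that are not orthogonal.
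\end{lem}

\begin{proof}
We may assume that $P$ is general. We may also assume that $\Lambda^2P$ lies in no proper rational subspace of $\Lambda^2V$, since each such subspace excludes only a proper analytic subset of $\cG$.

Suppose that $x^2<0$ and that the roots in (\ref{optimal}) are mutually orthogonal, so $r\le19$. There are countably many such sets of roots, and we fix one. If there is no $e_l$, then $x$ lies in a fixed proper subspace. So suppose that there is at least one.

Choose $a\in V$ with $a\cdot y\le h(y)$ for all $y$ and $a\cdot x=h(x)$. Then
\begin{equation}\label{support}
|a\cdot y|\le|y_+|\quad\text{for all roots and all isotropic vectors }y,
\end{equation}
and $a\cdot y=|y_+|$ when $y$ is one of the $\delta_i$ or $e_l$. The statements about isotropic vectors give $|a_+|+|a_-|=1$. There are three cases.

{\it Case 1: $a_-=0$.} The self-dual parts of all terms of (\ref{optimal}) are positive multiples of $a$. If $r=0$ this gives $|x_-|\le|x_+|$, contrary to hypothesis. So $x$ lies in the proper subspace $\R(\delta_1)_+\oplus P^\perp$.

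{\it Case 2: $a_+=0$.} Let $W=P\oplus\R a$, and let $q$ be the component of a root $\delta$ in $W^\perp$. Then $-2=|\delta_+|^2-(a\cdot\delta)^2-|q|^2$, so $|q|^2\ge2$ by (\ref{support}). Let $H\cong SO_0(3,1)$ be the identity component of $SO(W)$, acting trivially on $W^\perp$. Its Lie algebra contains $\Lambda^2P\subset\Lambda^2V=\mathfrak{so}(V)$, so (ii) applies. Hence $H\Gamma\delta$ is dense in the quadric $\{y^2=-2\}$, which meets $W$. But $H$ does not change the component in $W^\perp$. So this case does not occur.

{\it Case 3: $a_+\ne0$ and $a_-\ne0$.} Write $a=(1-t)\omega-tv$, where $0<t<1$ and $\omega\in P$, $v\in P^\perp$ have length one. Then $a=\omega-w$, where $w=t(\omega+v)$ is isotropic. Every $e_l$ is a positive multiple of $w$, so
\begin{equation}\label{form}
x=cw+\sum c_i\delta_i .
\end{equation}
Let $\Pi=P\cap\omega^\perp$. We claim that $w\in\cE$. Write a root as $\delta=\xi\omega+(\xi+\zeta)v+p+q$, with $p\in\Pi$ and $q\in P^\perp\cap v^\perp$. Along a sequence of roots approaching $\R w$, the quantities $\zeta,p,q$ tend to $0$, and $\delta^2=-2$ gives $\xi\zeta\to1$. Then
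$$(a\cdot\delta)^2-|\delta_+|^2=2t\xi\zeta+t^2\zeta^2-|p|^2\longrightarrow2t>0,$$
which contradicts (\ref{support}). This proves the claim.

We now let $P$ vary. Let $\mathcal B$ be the manifold of all $(\Pi,w)$, where $\Pi$ is a positive two-plane and $w\in\Pi^\perp$ is nonzero and isotropic. It has dimension $40+19=59$ and fibers over the isotropic cone. By Lemma \ref{null}, the condition $w\in\cE$ defines a null subset of $\mathcal B$. Over $(\Pi,w)$, let $\omega$ range over the $19$-dimensional hyperboloid $\{\omega\in\Pi^\perp:\omega^2=1\}$, and put $P=\Pi\oplus\R\omega$. The tangent space of the hyperboloid at $\omega$ is $P^\perp$. If $p_i$ is the component of $\delta_i$ in $\Pi$, the equations $a\cdot\delta_i=|(\delta_i)_+|$ read
$$F_i:=\sqrt{(\delta_i\cdot\omega)^2+|p_i|^2}-\delta_i\cdot\omega+\delta_i\cdot w=0 .$$
Where $p_i\neq0$, the derivative of $F_i$ along the hyperboloid is a nonzero multiple of the functional $y\mapsto\delta_i\cdot y$ on $P^\perp$. These functionals are linearly independent, because the negative definite span of the $\delta_i$ meets $P$ only in $0$.

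The solutions with all $p_i\ne0$ thus form a manifold of dimension $78-r$ whose projection to $\mathcal B$ is a submersion. Those with $w\in\cE$ form a null subset of it. Adjoin the $r+1$ coefficients in (\ref{form}). The resulting points $(P,x)$ lie in a smooth image of a null subset of a $79$-dimensional manifold. Since $\dim(\cG\times V)=79$, they form a null set.

At a general $P$, at most one $p_i$ can vanish. This is a condition of codimension two on $\Pi$. Imposing it together with the other $r-1$ equations leaves a manifold of dimension $77-r$. The corresponding $(P,x)$ depend on $78$ parameters, and again form a null set. Fubini's theorem completes the proof.
\end{proof}

By [SU] and [SY], every $\gamma\in\pi_2(X)$ is represented by a finite sum of branched minimal two-spheres of total area $A_0(\gamma)$. We call this a {\it spherical minimizer} of $\gamma$. Each of its spheres has least area in its own homotopy class, and so is stable.

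\begin{thm}\label{stable}
For almost every hyperk\"ahler metric on $X$ there is an open cone $\mathcal U\subset\{x^2<0\}$, of full measure in $\{x^2<0\}$, with the following property. For each compact $K\subset\mathcal U$ there is $c>0$ such that, for all sufficiently large $\gamma\in L$ in the cone over $K$:
\begin{enumerate}
\item $A(\gamma)\le A_0(\gamma)\le(1-c)\,h(\gamma)$;
\item in every area minimizer of $\gamma$, and in every spherical minimizer of $\gamma$, the components that are holomorphic for no compatible complex structure have total area at least $c|\gamma|$.
\end{enumerate}
In particular, for all classes of negative square outside a set of density zero, every spherical minimizer contains a non-holomorphic stable minimal two-sphere.
\end{thm}

\begin{proof}
Take $P\in\cM^*$ for which Lemma \ref{faces} holds. By subadditivity and (\ref{comparable}), the limit $\|\gamma\|=\lim A_0(n\gamma)/n$ extends to a norm on $V$, and
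\begin{equation}\label{asymptotic}
\|\gamma\|\le A_0(\gamma)\le\|\gamma\|+o(|\gamma|).
\end{equation}
The upper bound follows by approximating $\gamma$, to within $\epsilon|\gamma|$, by a multiple of one of finitely many classes $\gamma_j$ with $A_0(\gamma_j)\le\|\gamma_j\|+\epsilon|\gamma_j|$.

For a root, $\|\delta\|\le|\delta_+|$. By Lemma \ref{null} every isotropic ray is a limit of rays through roots, so $\|e\|\le|e_+|$ for all isotropic $e$. Define the open cone
$$\mathcal U=\{x:\ x^2<0,\ \|x\|<h(x)\}.$$
Suppose $x^2<0$ and (\ref{optimal}) contains roots $\delta_1,\delta_2$ with $\delta_1\cdot\delta_2\ne0$. Optimality excludes $\delta_2=-\delta_1$. The curves $S_{\delta_1}$ and $S_{\delta_2}$ meet, so Lemma \ref{meet} gives
$$\|\delta_1+\delta_2\|<|(\delta_1)_+|+|(\delta_2)_+| .$$
Split off a small positive multiple of $\delta_1+\delta_2$ from (\ref{optimal}), and apply the triangle inequality. This gives $x\in\mathcal U$. By Lemma \ref{faces}, $\mathcal U$ has full measure. Assertion (1) now follows from (\ref{asymptotic}) and the compactness of $K$.

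For (2), write a minimizer of either kind as $T_1+T_2$, where $T_1$ consists of the holomorphic components. By (\ref{comparable}) there is a constant $c_3$ with $h\le c_3A$ on $L$. Hence
$$h(\gamma)\le\area(T_1)+c_3\area(T_2)\le A_0(\gamma)+c_3\area(T_2).$$
Together with (1) this gives (2), after decreasing $c$. The last assertion follows by exhausting the unit vectors of $\mathcal U$ by finite unions of closed balls.
\end{proof}

\end{document}
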